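\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\parskip=\medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pair}[2]{\langle #1\wedge #2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Routh reduction for field theories\\ with a prescribed charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
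\maketitle

\begin{abstract}
We extend Routh reduction to Lagrangian field theories of any order and make it an equivalence. The prescribed quantity is the charge, that is, the cohomology class of the Noether current. The reduced variational principle is unconstrained, and reconstruction needs no flatness hypothesis. For every Lie group and every charge, classes of reduced solutions correspond bijectively to the solutions with that charge, possibly twisted by holonomy, modulo the isotropy group. One Lagrange multiplier achieves this on every base manifold except surfaces with nonzero first cohomology. On those surfaces we show that it can fail, and that a second multiplier restores it.
\end{abstract}

\section{Introduction}\label{sec:Intro}

In mechanics, Routh reduction loses no information. The motions of a $G$-invariant Lagrangian system with momentum $\mu$, taken modulo the isotropy group $G_\mu$, are exactly the motions of a reduced system with a gyroscopic force~\cite{MRS}. Capriotti and Garc\'ia-Tora\~no Andr\'es~\cite{CG} carried the construction over to first-order field theories on an $m$-dimensional base $M$. There $\mu$ is a closed $\lag^*$-valued $(m-1)$-form. Their main theorem says that each solution whose Noether current equals $\mu$ projects onto a solution of a reduced theory. They prove a converse for simply connected $M$, assuming that a certain connection is flat.

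This falls short of the mechanical statement in two ways. Fixing the current at every point is an overdetermined condition: for a free scalar field it leaves at most one solution, up to a constant. Moreover, flatness does not follow from the reduced equations. The polysymplectic version~\cite{Poly} also fixes the current pointwise. Flatness is a separate requirement in Lagrange-Poincar\'e reduction too~\cite{CR,EGHR}, and in the recent schemes~\cite{BC,BCR}. In higher-order Euler-Poincar\'e reduction~\cite{CRA} it is built into the space of admissible reduced sections.

We remove both restrictions, for Lagrangians of any order. We prescribe only the \emph{charge} $c=[\mu]\in H^{m-1}(M,\lag^*)$. For $m=1$ this is the usual momentum, and for $M=\R\times N$ with $N$ closed it is the integral of the current over $N$. We add one term to the Routhian of~\cite{CG}, containing a new field $B$, and keep the same force. Every solution with charge $c$ then reduces (Theorem~\ref{thm:red}), and every reduced solution can be reconstructed on the universal cover (Theorem~\ref{thm:rec}).

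For non-Abelian $G$ a reconstructed solution may have the wrong charge, and this is the main difficulty. It does not happen when $\mu$ has a property that we call \emph{rigidity}. We prove that for $m\neq2$ every class $c$ has a rigid representative with the same isotropy group as $c$. The outcome is a bijection (Theorem~\ref{thm:main}), which on a simply connected base holds in every dimension, for every group, Lagrangian and charge. On a surface with $H^1(M,\R)\ne0$ it can fail (Proposition~\ref{prop:surface}), and Theorem~\ref{thm:second} covers that case at the price of a second multiplier.

Imposing flatness with a multiplier is an old idea. It underlies non-Abelian duality of sigma models~\cite{OQ,AAL}, and it was applied to first-order Euler-Poincar\'e reduction, under a cohomological condition, by Castrill\'on L\'opez, Garc\'ia and Rodrigo~\cite{CGR} (see also~\cite{C}). These constructions correspond to $\mu=0$ below, and our contribution is the treatment of an arbitrary charge. Rigidity is related to the absence of first integrals for divergence-free vector fields, which is generic within a cohomology class on closed $3$-manifolds~\cite{Cardona}. We need a vector-valued statement that holds on the universal cover of an arbitrary manifold. We obtain it from an explicit local construction, in the spirit of Wilson's plugs~\cite{Wilson}.

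Section~\ref{sec:LFT} introduces the current and the charge of a higher-order theory. Section~\ref{sec:Routh} defines the Routhian and proves the reduction theorem. Section~\ref{sec:rec} deals with reconstruction, rigidity and the equivalence theorem. In Section~\ref{sec:Example} we revisit the KdV example of~\cite{CG}.

\paragraph{Notations.} All objects are smooth, and $M$ is connected, oriented and without boundary. The coadjoint action is written $g\cdot\nu=\Ad^*_{g^{-1}}\nu$. For a $\lag$-valued form $\alpha$ and a $\lag^*$-valued form $\nu$, $\pair{\alpha}{\nu}$ is their wedge product followed by contraction. Forms of negative degree are zero. We write $p\colon\tM\to M$ for the universal covering and $\Pi$ for its deck group, and use the same symbol for a form on $M$ and for its pullbacks.

\section{Lagrangian field theory}\label{sec:LFT}

Let $\pi\colon E\to M$ be a fibre bundle and $L\colon J^k\pi\to\Lambda^mT^*M$ a Lagrangian density of order $k\geq1$. We abbreviate $L\circ j^ks$ to $L(s)$. A \emph{solution} is a section that is critical for compactly supported variations. As in~\cite{CG}, a Lie group $G$ acts on $E$ from the left, vertically, freely and properly, and $L(gs)=L(s)$ for all $g\in G$.

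\subsection{The gauged Lagrangian}

Let $U\subset M$ be open. A map $h\colon U\to G$ acts on local sections by $s\mapsto hs$, and on forms $a\in\Omega^1(U,\lag)$ by
\[
h\bullet a=\Ad_ha+dh\,h^{-1}.
\]
The curvature $F_a=da-\frac12[a,a]$ satisfies $F_{h\bullet a}=\Ad_hF_a$. We write $D_a=d-[a,\cdot\,]$ on $\lag$-valued forms, and also $D_a$ for the dual operator on $\lag^*$-valued forms. Thus $D_{h\bullet a}(h\cdot\nu)=h\cdot D_a\nu$.

Fix a linear connection on $M$. Given $a$ and $x\in U$, there is a unique $G$-valued map $h_x$ near $x$ such that $h_x(x)=e$ and $h_x\bullet a$ vanishes along the geodesics issuing from $x$. We set
\[
\ell(s,a)(x)=L\big(j^k_x(h_xs)\big).
\]
For $k=1$ this is the minimal coupling $L(Ts-a_E)$, where $a_E$ is the infinitesimal generator of $a$.

\begin{lemma}\label{lem:gauged}
The form $\ell(s,a)$ is a smooth function of $j^ks$ and $j^{k-1}a$. It satisfies $\ell(s,0)=L(s)$ and $\ell(hs,h\bullet a)=\ell(s,a)$ for all $h\colon U\to G$.
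\end{lemma}
\begin{proof}
In normal coordinates $v$ at $x$, the map $h_x$ solves $v^i\partial_ih_x=-h_x\,v^ia_i$. This determines its Taylor coefficients of order $\leq k$ recursively from those of $a$ of order $\le k-1$. If $a=0$, then $h_x=e$. Finally, the map associated with $h\bullet a$ is $h(x)h_xh^{-1}$. It sends $hs$ to $h(x)h_xs$, and $L$ is invariant under the constant $h(x)$.
\end{proof}

Integration by parts defines the variational derivatives $\cE$ and $\cJ$ of $\ell$:
\begin{equation}\label{eq:var}
\delta\int\ell(s,a)=\int\langle\cE(s,a),\delta s\rangle-\pair{\delta a}{\cJ(s,a)} .
\end{equation}
Here $\cJ(s,a)\in\Omega^{m-1}(U,\lag^*)$, and $\cE(s,0)=0$ is the Euler-Lagrange equation of $L$. Lemma~\ref{lem:gauged} gives
\begin{equation}\label{eq:cov}
\cJ(hs,h\bullet a)=h\cdot\cJ(s,a),\qquad \cE(hs,h\bullet a)=0\iff\cE(s,a)=0 .
\end{equation}

\subsection{Current and charge}

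The \emph{current} of a section is $J(s)=\cJ(s,0)$. For $k=1$ it has components $\langle J(s),\xi\rangle=(\partial L/\partial u^\alpha_i)\,\xi_E^\alpha\,\eta_i$, where $\eta_i=\partial_i\lrcorner\,\eta$ and $L$ is regarded as a multiple of a volume form $\eta$. This is the momentum of~\cite{CG} evaluated along $s$.

\begin{lemma}\label{lem:noether}
If $s$ is a solution, then $J(s)$ is closed, and its cohomology class does not depend on the linear connection.
\end{lemma}
\begin{proof}
Let $\xi\colon M\to\lag$ have compact support. By Lemma~\ref{lem:gauged}, the expression~\eqref{eq:var} vanishes at $a=0$ for $\delta s=\xi_E\circ s$ and $\delta a=d\xi$. Hence $\int\pair{d\xi}{J(s)}=0$, and $J(s)$ is closed.

Now let $\alpha\in\Omega^1(M,\lag)$ be closed with compact support, and let $\xi$ be a local primitive. Then $\ell(s,\exp(-\epsilon\xi)\bullet0)=L(\exp(\epsilon\xi)s)$. Differentiating at $\epsilon=0$ shows that the derivative of $\ell(s,\cdot)$ at $0$ in the direction $-\alpha$ depends only on $L$. Its integral is $\int\pair{\alpha}{J(s)}$, and these numbers determine $[J(s)]$ by Poincar\'e duality.
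\end{proof}

We call $[J(s)]\in H^{m-1}(M,\lag^*)$ the \emph{charge} of $s$. For a class $c$, let $V_c\subset\lag^*$ be the span of its periods. The isotropy group $G_c$ is the pointwise stabilizer of $V_c$. If $\mu$ represents $c$, then $G_\mu=\{g: g\cdot\mu=\mu\}$ is contained in $G_c$. Equality holds when $\mu$ takes values in $V_c$, and such representatives exist: compose any representative with a linear projection onto $V_c$.

A closed orbit of a reduced mechanical system need not lift to a closed orbit. For the same reason we must allow solutions with holonomy. A map $s\colon\tM\to E$ with $\pi\circ s=p$ is locally a section of $\pi$, so the notions above apply to it.

\begin{definition}
Such a map is a \emph{twisted solution} with holonomy $\rho\in\operatorname{Hom}(\Pi,G)$ if it is a solution and $s\circ\gamma=\rho(\gamma)s$ for all $\gamma\in\Pi$. Let $\mu$ represent $c$, with $G_\mu=G_c$. We say that $s$ has \emph{charge $c$} if $\rho(\Pi)\subset G_c$ and
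\[
J(s)=\mu+db
\]
for some $b\in\Omega^{m-2}(\tM,\lag^*)$ that is \emph{equivariant}, that is, $\gamma^*b=\rho(\gamma)\cdot b$. We denote by $\Sol_c$ the set of twisted solutions with charge $c$.
\end{definition}

Two choices of $\mu$ differ by the differential of a form on $M$ with $G_c$-fixed values, so $\Sol_c$ does not depend on the choice. The group $G_c$ acts on $\Sol_c$. The elements with trivial holonomy are the ordinary solutions on $M$ with charge $c$, and there are no others if $M$ is simply connected.

\section{Routh reduction}\label{sec:Routh}

In this section $\mu\in\Omega^{m-1}(M,\lag^*)$ is any closed form, and $\omega$ is any principal connection on $E\to E/G$.

\subsection{The Routhian}

Let $\widetilde\lag$ and $\widetilde\lag^*$ be the adjoint and coadjoint bundles over $E/G$. A \emph{reduced field} is a section $(y,\sigma,B)$ of
\[
E/G_\mu\times_{E/G}\big(T^*M\otimes\widetilde\lag\big)\times_{E/G}\big(\Lambda^{m-2}T^*M\otimes\widetilde\lag^*\big)\longrightarrow M .
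\]
The first two factors form the reduced bundle of~\cite{CG}. Let $\overline s$ be the underlying section of $E/G$. A \emph{frame} is a local section $s$ of $E$ covering $\overline s$, and it is \emph{adapted} if $[s]_{G_\mu}=y$. In a frame we write $\sigma=[s,\sigma_s]$ and $B=[s,B_s]$, and we put
\[
a_s=s^*\omega-\sigma_s .
\]
Since $a_{hs}=h\bullet a_s$, the $a_s$ are the local forms of a connection $A$ on the principal bundle $\overline s^*E\to M$. A frame is parallel exactly when $a_s=0$.

\begin{definition}
The \emph{Routhian} is given, in any adapted frame, by
\begin{equation}\label{eq:routhian}
\cR_\mu(y,\sigma,B)=\ell(s,a_s)-\pair{\sigma_s}{\mu}+\pair{F_{a_s}}{B_s}.
\end{equation}
\end{definition}

Two adapted frames differ by a $G_\mu$-valued map, which leaves each term unchanged. Hence $\cR_\mu$ is a Lagrangian density of order at most $k$ on the reduced bundle.

The $m$-form $\pair{\omega}{\mu}$ on $E$ is $G_\mu$-invariant. For $\xi\in\lag_\mu$, Cartan's formula gives $\xi_E\lrcorner\, d\pair{\omega}{\mu}=-d\langle\xi,\mu\rangle=0$. Therefore $d\pair{\omega}{\mu}$ descends to a form $\beta_\mu$ on $E/G_\mu$, the \emph{force}. A reduced field is \emph{critical} if
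\[
\delta\int\cR_\mu+\int y^*(\delta y\lrcorner\,\beta_\mu)=0
\]
for all compactly supported variations of $(y,\sigma,B)$. For $k=1$, the force and the first two terms of~\eqref{eq:routhian} are those of~\cite{CG}.

\subsection{The reduction theorem}

\begin{proposition}\label{prop:eqs}
A reduced field is critical if and only if, in adapted frames,
\begin{equation}\label{eq:eqs}
\cE(s,a_s)=0,\qquad F_{a_s}=0,\qquad \cJ(s,a_s)=\mu+D_{a_s}B_s .
\end{equation}
\end{proposition}
\begin{proof}
By a partition of unity, it suffices to consider variations supported in the domain of an adapted frame $s$. Such a variation lifts to a variation of $(s,\sigma_s,B_s)$ with the same support, by means of a connection on $E\to E/G_\mu$. Conversely, every variation of $(s,\sigma_s,B_s)$ projects to one of the reduced field. We may use $a=a_s$ as a variable in place of $\sigma_s$. The force term equals $\delta\int\pair{s^*\omega}{\mu}$, so the condition is that
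\begin{equation}\label{eq:local}
\int\ell(s,a)+\pair{a}{\mu}+\pair{F_a}{B_s}
\end{equation}
be stationary under independent variations of $s$, $a$ and $B_s$. We have $\delta F_a=D_a\delta a$ and $\int\pair{D_a\delta a}{B_s}=\int\pair{\delta a}{D_aB_s}$. By~\eqref{eq:var}, the variation of~\eqref{eq:local} is then
\[
\int\langle\cE,\delta s\rangle+\pair{F_a}{\delta B_s}+\pair{\delta a}{(\mu+D_aB_s-\cJ)}.\qedhere
\]
\end{proof}

\begin{theorem}[Reduction]\label{thm:red}
Let $s$ be a solution with charge $[\mu]$, and write $J(s)=\mu+db$. Then
\begin{equation}\label{eq:red}
(y,\sigma,B)=\big([s]_{G_\mu},\,[s,s^*\omega],\,[s,b]\big)
\end{equation}
is a critical reduced field. The same holds for a twisted solution with holonomy in $G_\mu$ and $J(s)=\mu+db$, with $b$ equivariant.
\end{theorem}
\begin{proof}
In the twisted case, equivariance shows that~\eqref{eq:red} descends to $M$. Locally $s$ is an adapted frame with $a_s=0$ and $B_s=b$, so~\eqref{eq:eqs} holds.
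\end{proof}

\begin{remark}\label{rem:source}
If $B$ is set to zero and not varied, we obtain the reduced theory of~\cite{CG}, now in any order. By the same proof its equations are $\cE=0$ and $\cJ=\mu$. The case $b=0$ of Theorem~\ref{thm:red} therefore contains the reduction theorem of~\cite{CG}.
\end{remark}

\section{Reconstruction}\label{sec:rec}

\subsection{The critical reduced fields}

We first describe all critical fields, for an arbitrary closed $\mu$. A \emph{triple} $(s,n,b)$ consists of a twisted solution $s$, a map $n\colon\tM\to G/G_\mu$ and a form $b\in\Omega^{m-2}(\tM,\lag^*)$. We require $n$ and $b$ to be equivariant for the holonomy of $s$, and
\begin{equation}\label{eq:triple}
J(s)=n\cdot\mu+db .
\end{equation}
The group $G$ acts on triples by $g(s,n,b)=(gs,gn,g\cdot b)$. Writing $n=hG_\mu$, we associate with a triple the reduced field
\begin{equation}\label{eq:field}
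(y,\sigma,B)=\big([h^{-1}s]_{G_\mu},\,[s,s^*\omega],\,[s,b]\big).
\end{equation}

\begin{theorem}[Reconstruction]\label{thm:rec}
Formula~\eqref{eq:field} is a bijection from the $G$-orbits of triples onto the critical reduced fields. In particular, every critical reduced field determines a twisted solution, uniquely up to $G$, whose holonomy is that of the flat connection $A$.
\end{theorem}
\begin{proof}
By equivariance, \eqref{eq:field} descends to $M$, and it depends only on the orbit. Choose $h$ smooth locally. The frame $s_0=h^{-1}s$ is adapted, with $a_{s_0}=h^{-1}\bullet0$ and $B_{s_0}=h^{-1}\cdot b$. Hence $F_{a_{s_0}}=0$. By~\eqref{eq:cov}, the other two equations in~\eqref{eq:eqs} are equivalent to $\cE(s,0)=0$ and $J(s)=h\cdot\mu+db$. So the field is critical.

Conversely, let $(y,\sigma,B)$ be critical. Then $A$ is flat, so its pullback to $\tM$ has a parallel section $s\colon\tM\to E$, unique up to $G$. Being parallel means $\sigma=[s,s^*\omega]$. As $s\circ\gamma$ is also parallel, it equals $\rho(\gamma)s$ for a homomorphism $\rho$. There are unique $n$ and $b$ for which~\eqref{eq:field} holds, and they are equivariant because $y$ and $B$ are defined on $M$. The computation above, read backwards, shows that $s$ is a solution and that~\eqref{eq:triple} holds.
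\end{proof}

The fields of Theorem~\ref{thm:red} come from the triples with $n=eG_\mu$. For a general triple, Lemma~\ref{lem:noether} tells us only that $n\cdot\mu$ is closed. This leads to the following notion.

\begin{definition}
A closed form $\mu$ is \emph{rigid} if, whenever $n\colon\tM\to G/G_\mu$ is smooth and $n\cdot\mu$ is closed, there is a constant $g\in G$ with $n\cdot\mu=g\cdot\mu$.
\end{definition}

\begin{remark}\label{rem:harmonic}
The question already arises for $B=0$. Consider harmonic maps $\R^2\to SO(3)$ for a bi-invariant metric, so that $J(s)=*(ds\,s^{-1})$. Let $s=\exp(tX)\exp(xY)$ with $[X,Y]\neq0$. The forms
\[
ds\,s^{-1}=X\,dt+\Ad_{\exp tX}Y\,dx,\qquad s^{-1}ds=\Ad_{\exp(-xY)}X\,dt+Y\,dx
\]
are both coclosed. Thus $s$ is a solution, $\mu=*(s^{-1}ds)$ is closed, and $(s,sG_\mu,0)$ is a triple. It gives a solution of the reduced theory of~\cite{CG} with vanishing curvature, yet no $gs$ has current $\mu$. So the flat condition of~\cite{CG} has to be read as also requiring that $A$ reduce to $G_\mu$.
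\end{remark}

\subsection{Existence of rigid representatives}

If $\mu=v\,\tau$ with $v\in\lag^*$ and $\tau$ a closed scalar form, then $n\cdot\mu$ is closed when $d(n\cdot v)\wedge\tau=0$. We therefore begin by constructing a flux tube with no nontrivial first integrals.

\begin{lemma}\label{lem:tube}
Let $m\geq3$. There is a closed $(m-1)$-form $\tau$ on $\R\times\R^{m-1}$, with coordinates $(t,z)$, such that:
\begin{enumerate}[label={(\roman*)},nolistsep]
\item $\tau$ is invariant under $t\mapsto t+1$, and $z$ is bounded on its support;
\item $\tau$ has integral $1$ over the slice $t=\frac12$, and is nonzero at $(\frac12,0)$;
\item every smooth function $f$ with $df\wedge\tau=0$ is constant on $\supp\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z=(x,r)\in\R^{m-2}\times\R$, and put $q=t^2+r^2$ and $\zeta(u)=(u,u^2,\dots,u^{m-2})$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and nondecreasing. We take it to vanish to infinite order at $0$, to be positive elsewhere, and to equal $1$ on $[\frac1{16},\infty)$. For $|t|\leq\frac12$ and $q\neq0$, set
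\[
\Phi_0(t,x,r)=\Big(x+\big(1-\chi(q)\big)\,\zeta\big(t/\sqrt q\big),\ \chi(q)\,r\Big).
\]
Since $\Phi_0(t,z)=z$ for $|t|\geq\frac14$, it extends to a smooth map, $1$-periodic in $t$, on the complement of $Z=\{t\in\Z,\ r=0\}$.

Let $Q_\theta$ be the rotation by the angle $\theta$ in the $(x_1,r)$-plane. Choose a smooth function $\theta(t)$ that vanishes for $|t|\le\frac14$ and satisfies $\theta(t+1)=\theta(t)+1$. Put
\[
\Phi(t,z)=Q_{\theta(t)}\Phi_0(t,z),\qquad\text{so that}\quad\Phi(t+1,z)=Q_1\Phi(t,z).
\]
Let $\kappa$ be a rotation-invariant $(m-1)$-form on $\R^{m-1}$ with integral $1$, nonzero exactly on the open unit ball $\mathbb D$. Define $\tau=\Phi^*\kappa$ off $Z$, and $\tau=0$ on $Z$.

The form $\tau$ is periodic, so it suffices to check smoothness near $\{q=0\}$. There $\Phi=\Phi_0$, and $\tau$ is the wedge product of $d(\chi(q)r)$ with a form each of whose derivatives is bounded by a power of $1/q$. The first factor vanishes to infinite order at $q=0$. Hence $\tau$ is smooth, and it is closed by continuity. Property (i) holds because $\Phi_0(t,z)-z$ is bounded, and (ii) holds because $\Phi(\frac12,\cdot)$ is a rotation.

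We turn to (iii). Let $H=\{r=0\}\subset\R^{m-1}$. We have $\partial_r(\chi(q)r)>0$ for $q\ne0$. Thus $\Phi(t,\cdot)$ is a diffeomorphism of $\R^{m-1}$ for $t\notin\Z$, and a diffeomorphism from $\R^{m-1}\setminus H$ onto $\R^{m-1}\setminus Q_tH$ for $t\in\Z$. In particular $\Phi$ is a submersion, and $\tau$ is nonzero exactly on $O=\Phi^{-1}(\mathbb D)$. Also, the fibre of $\Phi$ over a point outside $\bigcup_{j\in\Z}Q_jH$ is a graph over the whole $t$-axis, and so is connected.

Suppose that $df\wedge\tau=0$. Then $f$ is locally constant on the fibres of $\Phi$ in $O$. Define $\psi(z)=f(\frac12,Q_{\theta(1/2)}^{-1}z)$. We have $f=\psi\circ\Phi$ on the preimage of $\mathbb D\setminus\bigcup_jQ_jH$. This preimage is dense in $O$ because $\Phi$ is open, so $f=\psi\circ\Phi$ on all of $O$.

Take $(x_0,0)\in\mathbb D\cap H$ and $u_0\in(-1,1)$, and put $x=x_0-\zeta(u_0)$. For $u$ near $u_0$, approach the point $(0,x,0)$ along the ray $(t,r)=\lambda(u,\sqrt{1-u^2})$, $\lambda\downarrow0$. Along it $\Phi$ tends to $(x+\zeta(u),0)\in\mathbb D$. Therefore
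\[
\psi\big(x+\zeta(u),0\big)=f(0,x,0),
\]
which does not depend on $u$. Hence $d\psi$ annihilates $(\zeta'(u_0),0)$ at $(x_0,0)$. As $u_0$ varies these vectors span $H$, so $\psi$ is constant on $\mathbb D\cap H$. The same argument at $t=j$ shows that $\psi$ is constant on $\mathbb D\cap Q_jH$. These sets all contain $0$, and their union is dense in $\mathbb D$ because the integers are dense modulo $\pi$. So $\psi$ is constant on $\mathbb D$, and $f$ is constant on $\overline O=\supp\tau$.
\end{proof}

Next we represent a cohomology class by disjoint curves. Fix a smooth triangulation of $M$, with $1$-skeleton $\Gamma_0$.

\begin{lemma}\label{lem:curves}
Let $m\geq3$, let $V$ be a finite-dimensional vector space, and let $c\in H^{m-1}(M,V)$. Then $c$ is Poincar\'e dual to a sum $\sum_jc_jK_j$ with $c_j\in V$, where the $K_j$ form a locally finite family of disjoint, properly embedded, oriented circles and lines in $M\setminus\Gamma_0$. Moreover, there is a locally finite family of disjoint smooth arcs $I_j$ joining $\Gamma_0$ to $K_j$, which meet $\Gamma_0\cup\bigcup_iK_i$ only at their endpoints.
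\end{lemma}
\begin{proof}
By Poincar\'e duality, $c$ is represented by a possibly infinite simplicial $1$-cycle $w_0$ with coefficients in $V$. Enumerate the edges as $e_1,e_2,\dots$. Suppose that $w_{j-1}$ is a cycle that vanishes on $e_1,\dots,e_{j-1}$, and let $c_j$ be its coefficient on $e_j$. If $c_j=0$, put $w_j=w_{j-1}$.

If $c_j\neq0$, we claim that $e_j$ lies on a circuit or on a two-way infinite simple path contained in the support of $w_{j-1}$. Indeed, if it lies on no circuit, then removing it separates its endpoints in the support. Neither of the two components is finite, since summing the cycle condition over the vertices of a finite one would give $c_j=0$. By K\"onig's lemma each contains a ray from the corresponding endpoint, and the claim follows. Call the circuit or path $K_j$, orient it along $e_j$, and put $w_j=w_{j-1}-c_jK_j$. This cycle vanishes on $e_1,\dots,e_j$.

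Since $K_j$ avoids $e_1,\dots,e_{j-1}$, the family is locally finite, and $w_0=\sum_jc_jK_j$. As $m\geq3$, curves in general position are embedded and disjoint. A small perturbation thus makes the $K_j$ smooth, disjoint from each other and disjoint from $\Gamma_0$. Finally, we choose $I_j$ in general position in a small neighbourhood of $e_j$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $c\in H^{m-1}(M,\lag^*)$. If $m\neq2$, or if $G_c=G$, then $c$ has a rigid representative $\mu$ with $G_\mu=G_c$.
\end{proposition}
\begin{proof}
If $G_c=G$, any $V_c$-valued representative is rigid, since $G/G_\mu$ is a point. If $m=1$, a closed $0$-form is constant, so again there is nothing to prove. Assume that $m\geq3$ and $c\neq0$, and let $v_1,\dots,v_N$ be a basis of $V=V_c$.

\emph{Step 1: tubes carrying the charge.} Apply Lemma~\ref{lem:curves}. Choose a locally finite family of disjoint closed tubular neighbourhoods of the $K_j$, the $j$-th of which misses $\Gamma_0$ and the arcs $I_i$ with $i\ne j$. Since $M$ is oriented, its interior $T_j$ can be identified, preserving orientations, with $\R\times\R^{m-1}$ or $(\R/\Z)\times\R^{m-1}$. We arrange that $K_j=\{z=0\}$ and that $I_j$ ends at $(\frac12,0)$. Lemma~\ref{lem:tube} gives a closed form $\tau_j$ on $M$, supported in $T_j$, with fibre integral $1$. It is a Thom form of $K_j$, so $\sum_jc_j\tau_j$ represents $c$.

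Let $S=\bigcup_j\supp\tau_j$. Follow each $I_j$ from $\Gamma_0$ up to its first point in $\supp\tau_j$, and let $\Gamma$ be the union of $\Gamma_0$ with these shortened arcs. It is a locally finite graph. It meets every $\supp\tau_j$, and it meets $S$ only at vertices. Since $\pi_1(\Gamma_0)\to\pi_1(M)$ is onto, any two points of $p^{-1}(\Gamma)$ are joined in $p^{-1}(\Gamma)$ by a piecewise smooth path.

\emph{Step 2: small tubes along $\Gamma$.} Choose distinct points $x_1,x_2,\dots$ interior to edges of $\Gamma$, and indices $\alpha(i)\in\{1,\dots,N\}$, so that $\{x_i:\alpha(i)=\alpha\}$ is dense in $\Gamma$ for every $\alpha$. Inductively choose closed balls $D_i$, disjoint from $S$ and from each other, with $D_i\cap\Gamma=\{x_i\}$. To do so, take a chart at $x_i$ in which $\Gamma$ is a coordinate axis, and a small round ball tangent to the axis at $x_i$. This is possible because $x_i$ lies neither in $S$ nor in an earlier ball.

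Embed $(\R/\Z)\times\R^{m-1}$ in $\R^m$ with bounded image. The support of $\tau$ becomes a compact set, which lies in some round ball and touches its boundary. After applying a similarity, and shrinking $D_i$ if necessary, we get a copy $\tau_i'$ of $\tau$, defined on a solid torus in $M$, with $x_i\in\supp\tau_i'\subset D_i$. Each $\tau'_i$ has a compactly supported primitive $\beta_i$, because $H_c^{m-1}(\R^m)=0$. Choose $\epsilon_i>0$ so small that $\sum_i\epsilon_iv_{\alpha(i)}\beta_i$ converges in the $C^\infty$ topology, and set
\[
\mu=\sum_jc_j\tau_j+\sum_i\epsilon_iv_{\alpha(i)}\tau_i' .
\]
This is a closed $V$-valued form representing $c$. In particular $G_\mu=G_c$.

\emph{Step 3: rigidity.} Let $n\colon\tM\to G/G_\mu$ be such that $n\cdot\mu$ is closed. For $v\in V$, the map $n\cdot v\colon\tM\to\lag^*$ is well defined. The summands of $\mu$ have disjoint supports, so $d(n\cdot c_j)\wedge\tau_j=0$ on $\tM$. Each component of $p^{-1}(T_j)$ is covered by $\R\times\R^{m-1}$. By Lemma~\ref{lem:tube}(iii), $n\cdot c_j$ is constant on the part of $p^{-1}(\supp\tau_j)$ lying in that component. We call these parts the \emph{sheets} of $\tau_j$. In the same way, $n\cdot v_{\alpha(i)}$ is constant on each sheet of $\tau_i'$.

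A sheet is the closure of an open set, so $d(n\cdot v_{\alpha(i)})$ vanishes at the points of $p^{-1}(x_i)$. By density, $d(n\cdot v_\alpha)$ vanishes at every point of $p^{-1}(\Gamma)$, for every $\alpha$. Hence all the $n\cdot v_\alpha$ are constant on $p^{-1}(\Gamma)$. As $G_\mu$ is the pointwise stabilizer of $V$, we get $n=gG_\mu$ on $p^{-1}(\Gamma)$ for some $g\in G$.

Every sheet of every $\tau_j$ and $\tau_i'$ meets $p^{-1}(\Gamma)$. Therefore $n\cdot\mu=g\cdot\mu$ on all the sheets. Elsewhere both sides vanish.
\end{proof}

\subsection{The equivalence theorem}

For a reduced field put $\mu_y=[s,\mu]\in\Omega^{m-1}(M,\overline s^*\widetilde\lag^*)$, where $s$ is any adapted frame. The equations~\eqref{eq:eqs} involve the field only through $\sigma$ (which determines $\overline s$ and $A$), $\mu_y$ and $D_AB$.

\begin{definition}
Two critical reduced fields are \emph{equivalent} if they have the same $\sigma$ and the same $\mu_y$.
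\end{definition}

By~\eqref{eq:eqs}, equivalent fields also have the same $D_AB$. So we forget only the changes of $y$ and $B$ that the field equations cannot detect. For $m=1$ equivalence is equality.

\begin{theorem}[Equivalence]\label{thm:main}
Let $G$ be a Lie group and $c\in H^{m-1}(M,\lag^*)$. Assume that $m\neq2$ or that $G_c=G$. Then $c$ has a representative $\mu$ with $G_\mu=G_c$ and with the following property. For every $G$-invariant Lagrangian field theory over $M$, of any order, and every principal connection $\omega$, formula~\eqref{eq:red} induces a bijection
\[
\Sol_c/G_c\ \longrightarrow\ \{\text{critical fields of }(\cR_\mu,\beta_\mu)\}/\text{equivalence}.
\]
The ordinary solutions on $M$ correspond to the fields for which $A$ has trivial holonomy. Any rigid representative with $G_\mu=G_c$ has this property.

In particular, if $M$ is simply connected, then for every $m$, $G$ and $c$ the classes of critical reduced fields are in bijection with the solutions on $M$ of charge $c$, modulo $G_c$.
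\end{theorem}
\begin{proof}
Let $\mu$ be rigid with $G_\mu=G_c$, as provided by Proposition~\ref{prop:rigid}. By Theorem~\ref{thm:red}, each $s\in\Sol_c$ gives a critical field, with $\sigma=[s,s^*\omega]$ and $\mu_y=[s,\mu]$. These do not depend on $b$, and they do not change if $s$ is replaced by $gs$ with $g\in G_\mu$. So the map is well defined.

Suppose that $s$ and $s'$ give equivalent fields. They are parallel for the same connection, so $s'=gs$ with $g\in G$. Then $[s,\mu]=[gs,\mu]=[s,g^{-1}\cdot\mu]$, and $g\in G_\mu$. This proves injectivity.

For surjectivity, take a critical field and a triple $(s,n,b)$ representing it (Theorem~\ref{thm:rec}). Then $\mu_y=[s,n\cdot\mu]$. By~\eqref{eq:triple} and Lemma~\ref{lem:noether}, $n\cdot\mu$ is closed, so it equals $g\cdot\mu$ for some $g\in G$. After acting on the triple by $g^{-1}$ we may assume that $n\cdot\mu=\mu$. The equivariance of $n$ now gives, for all $\gamma\in\Pi$,
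\[
\mu=\gamma^*(n\cdot\mu)=\rho(\gamma)\cdot\mu .
\]
Thus $\rho$ takes values in $G_c$ and $J(s)=\mu+db$, which means that $s\in\Sol_c$. Its reduction has the same $\sigma$ and $\mu_y$ as the given field.

The statement on holonomy is part of Theorem~\ref{thm:rec}. For the last assertion, note that on a simply connected surface $c=0$, and so $G_c=G$.
\end{proof}

\begin{remark}
On a simply connected base, rigidity is also necessary. Suppose that $n\cdot\mu$ is closed but not of the form $g\cdot\mu$. On $E=M\times G$ take $L(s)=\pair{s^{-1}ds}{n\cdot\mu}$. The constant section $e$ is a solution with current $n\cdot\mu$. The critical field of the triple $(e,n,0)$ is not equivalent to any field of the form~\eqref{eq:red}.
\end{remark}

\subsection{The case of surfaces}

Theorem~\ref{thm:main} applies to all groups and charges unless $M$ is a surface with $H^1(M,\R)\neq0$. Each of these surfaces is a true exception.

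\begin{proposition}\label{prop:surface}
Let $m=2$ and $H^1(M,\R)\neq0$, and consider harmonic maps $M\to G=SO(3)$. There is a charge $c$ for which the conclusion of Theorem~\ref{thm:main} fails for every representative $\mu$ with $G_\mu=G_c$.
\end{proposition}
\begin{proof}
The group $H_1(M,\Z)$ is free Abelian and nonzero, so there is a nonzero class $c_0\in H^1(M,\R)$ with integer periods. Let $c=v\,c_0$ with $0\neq v\in\lag^*\simeq\R^3$. Then $G_c$ is the group of rotations about $v$, and its fixed space is $\R v$. So any representative with $G_\mu=G_c$ has the form $\mu=v\,d\varphi$, with $\varphi\colon M\to\R/\Z$.

Identify $G/G_\mu$ with the sphere through $v$. Let $\nu\colon\R/\Z\to G/G_\mu$ be a great circle traversed at constant speed. It has mean zero in $\R^3$, so $\nu=w'$ for some $w\colon\R/\Z\to\lag^*$. With $n=\nu\circ\varphi$ we get $n\cdot\mu=d(w\circ\varphi)$. The constant map $e$ is a solution with current zero, so $(e,n,-w\circ\varphi)$ is a triple. The corresponding critical field, and every field equivalent to it, reconstructs only to constant maps. These have charge $0\neq c$.
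\end{proof}

The equivalence is recovered if one admits a second multiplier. The construction works in any dimension. Choose $u\in C^\infty(M)$ whose zero set is the $(m-1)$-skeleton of a triangulation, and let $\lag_\mu^0\subset\lag^*$ be the annihilator of $\lag_\mu$. Add to the reduced field an $(m-1)$-form $C$ with values in $y^*\big((E\times\lag_\mu^0)/G_\mu\big)$, and set, in adapted frames,
\[
\cR'_\mu=\cR_\mu+u\,\pair{a_s}{C_s}.
\]
This does not depend on the adapted frame, because $C_s$ annihilates $h^{-1}dh$ when $h$ takes values in $G_\mu$.

\begin{theorem}\label{thm:second}
Let $M$, $G$, $L$ and $c$ be arbitrary, and let $\mu$ be any representative of $c$ with $G_\mu=G_c$. Then $s\mapsto([s]_{G_\mu},[s,s^*\omega])$ induces a bijection from $\Sol_c/G_c$ onto the set of pairs $(y,\sigma)$ that extend to a critical field $(y,\sigma,B,C)$ of $(\cR'_\mu,\beta_\mu)$.
\end{theorem}
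\begin{proof}
As in Proposition~\ref{prop:eqs}, the field equations are
\[
\cE=0,\qquad F_{a_s}=0,\qquad\cJ=\mu+D_{a_s}B_s+uC_s,\qquad u\,a_s\in\Omega^1(U,\lag_\mu).
\]
For an element of $\Sol_c$ they hold with $B=[s,b]$ and $C=0$. Injectivity is proved as in Theorem~\ref{thm:main}.

Conversely, take a critical field and a parallel section $s$ on $\tM$. If $h^{-1}s$ is an adapted frame, its connection form is $-h^{-1}dh$. Since $u$ is nonzero on a dense set, this form is $\lag_\mu$-valued. So $hG_\mu$ is constant, and we may choose $s$ to be adapted. Its holonomy then lies in $G_\mu$, it is a solution, and $J(s)=\mu+dB_s+uC_s$. The equivariant form $uC_s$ is therefore closed, and its integral over every $(m-1)$-simplex vanishes. By de Rham's theorem with local coefficients, it is the differential of an equivariant form. Hence $s\in\Sol_c$.
\end{proof}

\section{The KdV equation revisited}\label{sec:Example}

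Let $M=\R\times(\R/\Z)$ with coordinates $(t,x)$, and let $G=\R$ act on $E=M\times\R$ by translations of the fibre coordinate $\phi$. Consider the second-order Lagrangian
\[
L=\Big(\tfrac12\phi_t\phi_x+\phi_x^3-\tfrac12\phi_{xx}^2\Big)\,dt\wedge dx .
\]
The example in~\cite{CG} is a first-order form of it on $\R^2$, with an auxiliary field. Since $G$ is Abelian, Theorem~\ref{thm:main} applies with $\mu=c\,dx$, for any $c\in\R$.

Take $\omega=d\phi$ and the standard flat connection on $M$. The force vanishes. Writing $\sigma=w\,dt+v\,dx$, we find
\[
\cR_\mu=\Big(\tfrac12wv+v^3-\tfrac12v_x^2-cw+B(w_x-v_t)\Big)\,dt\wedge dx .
\]
The Euler-Lagrange equations for $w$, $v$ and $B$ are
\[
v=2(c+B_x),\qquad w=-2B_t-6v^2-2v_{xx},\qquad v_t=w_x .
\]
Substituting the second into the third, and using $2B_{xt}=v_t$, gives
\[
v_t+6vv_x+v_{xxx}=0,\qquad \int_0^1v\,dx=2c .
\]
Conversely, given a periodic KdV solution with mean $2c$, the first two equations can be solved for $B$ and $w$, and the third then holds. One can also eliminate $v$ and $w$, which leaves the Routhian $2B_t(c+B_x)+8(c+B_x)^3-2B_{xx}^2$ for the single field $B$.

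In~\cite{CG} the relation $v_t=w_x$ is imposed by hand, and the chosen momentum must itself solve an equation of KdV type. Here the relation is a field equation, and the single number $c$ accounts for all periodic solutions with mean $2c$. The reconstructed field is given by $d\phi=\sigma$ and satisfies $\phi(t,x+1)=\phi(t,x)+2c$. For $c\neq0$ every solution is therefore twisted, which shows that holonomy cannot be left out of Theorem~\ref{thm:main}.

\end{document}
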